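\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\al{{\alpha}}
\def\ep{{\epsilon}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sn{{\mathbb S^{n-1}}}
\def\D{{\mathscr D}}
\def\G{{\mathscr G}}
\def\tO{{\widetilde\Omega}}

\begin{document}

\title[]{Pointwise bounds for rough operators via great circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the pointwise bounds of Hoang, Moen, and P\'erez for the rough operators $T_{\Omega,\al}$, in the critical, subcritical, and endpoint cases. Integration along great circles shows that $|T_{\Omega,\al}f|$ is at most an explicit positive convolution of $|\nabla f|$. The three bounds follow from H\"older's inequality and an explicit choice of sparse cubes. No Sobolev embedding is quoted, and in two of the cases the hypothesis on $\Omega$ is weakened.
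\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$ and $0<\al<n$, consider the Riesz potential
$$I_\al f(x)=\int_{\R^n}\frac{f(x-y)}{|y|^{n-\al}}\,dy,$$
written here without its normalizing constant. The classical inequality
\begin{equation}\label{subrep}
|f(x)|\leq c_nI_1(|\nabla f|)(x),\qquad f\in C_c^\infty(\R^n),
\end{equation}
turns norm estimates for $I_1$ into Sobolev inequalities. It is proved by applying the fundamental theorem of calculus on each ray from $x$ and averaging over the directions. We will show that its known extensions to rough singular integrals can be proved in the same way, with great circles in place of rays.

\subsection{The main operators}

Let $\Omega\in L^1(\Sn)$ have mean zero with respect to surface measure $\sigma$, write $y'=y/|y|$, and set
$$T_{\Omega,\al}f(x)=\lim_{\ep\to0^+}\int_{|y|>\ep}\frac{\Omega(y')}{|y|^{n+1-\al}}f(x-y)\,dy.$$
This operator is hypersingular for $\al<1$, a rough singular integral for $\al=1$, and a rough fractional integral for $\al>1$.

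A family $\mathscr S$ of cubes from a dyadic grid is called \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mathscr S$, with $|E_Q|\geq\frac12|Q|$. The associated sparse potential is
$$I^{\mathscr S}_{\al,L^s}f(x)=\sum_{Q\in\mathscr S}\ell(Q)^\al\Big(\fint_Q|f|^s\Big)^{\frac1s}\mathbf 1_Q(x).$$
The following statement collects the main results of Hoang, Moen, and P\'erez \cite[Theorems 1.1, 1.4, and 1.7]{HMP}.

\begin{theorem}\label{main}
Suppose $1\leq r\leq n$, $\frac1s=\frac1n+\frac1{r'}$, and $0<\al<1+\frac n{r'}$. Let $\Omega$ have mean zero and let $f\in C_c^\infty(\R^n)$. There are $c=c(n,r,\al)$ and sparse families $\mathscr S_1,\dots,\mathscr S_{2^n}$ such that the following hold for all $x\in\R^n$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{(Critical case.)} If $r=n$, so that $0<\al<n$, and $\Omega\in L^{n,\infty}(\Sn)$, then
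$$|T_{\Omega,\al}f(x)|\leq c\|\Omega\|_{L^{n,\infty}(\Sn)}I_\al(|\nabla f|)(x).$$
\item \textup{(Subcritical case.)} If $1<r<n$, $r^*=\frac{nr}{n-r}$, and $\Omega\in L^{r,r^*}(\Sn)$, then
$$|T_{\Omega,\al}f(x)|\leq c\|\Omega\|_{L^{r,r^*}(\Sn)}\sum_{i=1}^{2^n}I^{\mathscr S_i}_{\al,L^s}(|\nabla f|)(x).$$
\item \textup{(Endpoint case.)} If $r=1$, so that $0<\al<1$, and $\Omega\in L(\log L)^{\frac1{n'}}(\Sn)$, then
$$|T_{\Omega,\al}f(x)|\leq c\|\Omega\|_{L(\log L)^{\frac1{n'}}(\Sn)}\sum_{i=1}^{2^n}I^{\mathscr S_i}_{\al,L^n}(|\nabla f|)(x).$$
\end{enumerate}
\end{theorem}

Our proof gives slightly more: (ii) holds for the larger space $L^{r,\infty}(\Sn)$, and (iii) holds for all of $L^1(\Sn)$.

\subsection{Known pointwise bounds}

The earlier proofs that we know of all rest on a Sobolev embedding at its critical exponent.

\begin{itemize}[leftmargin=*]
\item The proof in \cite{HMP}, which extends the case $\al=1$ of (i) from \cite{HMP0}, estimates the oscillation of $f$ on the balls $B(x,2^k)$. Parts (i) and (ii) use H\"older's inequality in Lorentz spaces and the Lorentz Poincar\'e--Sobolev inequality of O'Neil and Peetre. Part (iii) uses H\"older's inequality in Orlicz spaces and Trudinger's inequality. The sparse families come from Calder\'on--Zygmund decompositions at a sequence of heights.

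\item Chamorro, Marcoci, and Marcoci \cite{CMM} use the same scheme to extend (ii), for $\al=1$, to maximal truncations.

\item The closest work is that of Moen and P\'erez \cite{MP}, who characterize the symbols for which $|T_{\Omega,1}f|\leq cI_1(|\nabla f|)$. For $n\geq3$ they pass to polar coordinates and quote the inequality
\begin{equation}\label{LP}
\Big\|g-\fint_{\Sn}g\Big\|_{L^{\frac{n-1}{n-2},1}(\Sn)}\leq C\|\nabla_{\Sn}g\|_{L^1(\Sn)}.
\end{equation}
By Lorentz duality this proves the bound under the sharp condition $\Omega\in L^{n-1,\infty}(\Sn)$. For $n=2$ they show that $\Omega\in L^1$ suffices.
\end{itemize}

We follow \cite{MP} in using the cancellation of $\Omega$ only in the angular variable, but we need neither \eqref{LP} nor Lorentz duality. The exponents in Theorem \ref{main} are critical in dimension $n$, so on the sphere there is room to spare, and a crude estimate is enough. Define
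\begin{equation}\label{kernel}
K(\theta,\eta)=\frac{1}{\omega_{n-2}}\big(1-(\theta\cdot\eta)^2\big)^{-\frac{n-2}2},\qquad
Au(\theta)=\int_{\Sn}K(\theta,\eta)u(\eta)\,d\sigma(\eta),
\end{equation}
where $\omega_{n-2}$ is the measure of $\mathbb S^{n-2}$. When $n=2$, this means $\omega_0=2$ and $K\equiv\frac12$.

\begin{theorem}\label{positive}
Suppose $0<\al<n$ and $\Omega\in L^1(\Sn)$ has mean zero. Let $\tO=A(|\Omega|)$. Then, for $f\in C_c^\infty(\R^n)$ and $x\in\R^n$,
\begin{equation}\label{posbound}
|T_{\Omega,\al}f(x)|\leq\int_{\R^n}\frac{\tO(y')}{|y|^{n-\al}}|\nabla f(x-y)|\,dy.
\end{equation}
\end{theorem}

Part (i) of Theorem \ref{main} follows at once, because H\"older's inequality shows that $\tO$ is bounded when $\Omega\in L^q(\Sn)$ for some $q>n-1$. We do not recover the endpoint $L^{n-1,\infty}(\Sn)$ of \cite{MP}, which Theorem \ref{main} does not require. In parts (ii) and (iii) we have $\tO\in L^{s'}(\Sn)$ instead, and the sparse families are given by the single formula \eqref{family} below.

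\subsection{Consequences}

Inequality \eqref{posbound} also gives Sobolev inequalities for symbols that are only integrable.

\begin{corollary}\label{sobolev}
Suppose $0<\al<n'$ and $\Omega\in L^1(\Sn)$ has mean zero. If $1<p<\frac n\al$, $\frac1q=\frac1p-\frac\al n$, and $f\in C_c^\infty(\R^n)$, then
\begin{align*}
\|T_{\Omega,\al}f\|_{L^q(\R^n)}&\leq C\|\Omega\|_{L^1(\Sn)}\|\nabla f\|_{L^p(\R^n)},\\
\|T_{\Omega,\al}f\|_{L^{\frac n{n-\al},\infty}(\R^n)}&\leq C\|\Omega\|_{L^1(\Sn)}\|\nabla f\|_{L^1(\R^n)}.
\end{align*}
\end{corollary}

The case $n=2$, $\al=1$ is in \cite{MP}. The first inequality is proved in \cite[Theorem 1.8]{HMP} when $\al<1$, $p>n$, and $\Omega\in L(\log L)^{\frac1{n'}}(\Sn)$.

\subsection{Plan of paper}

Section \ref{prelim} contains two lemmas about the operator $A$ and one about cubes. Theorems \ref{positive} and \ref{main} are proved in Section \ref{pointwise}, and Corollary \ref{sobolev} in Section \ref{sobsec}.

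\section{Preliminaries}\label{prelim}

Fix $\theta\in\Sn$. The half great circles from $\theta$ to $-\theta$ are the unit speed curves
$$\gamma_\xi(t)=\theta\cos t+\xi\sin t,\qquad 0\leq t\leq\pi,\quad \xi\in\Sn\cap\theta^\perp.$$
In the spherical coordinates $\eta=\gamma_\xi(t)$ we have $d\sigma(\eta)=(\sin t)^{n-2}\,dt\,d\xi$, where $d\xi$ is surface measure on $\Sn\cap\theta^\perp$ (counting measure if $n=2$). The kernel $K(\theta,\eta)=\omega_{n-2}^{-1}(\sin t)^{2-n}$ cancels the Jacobian, so
\begin{equation}\label{circles}
Au(\theta)=\fint_{\Sn\cap\theta^\perp}\int_0^\pi u(\gamma_\xi(t))\,dt\,d\xi.
\end{equation}
Thus $Au(\theta)$ is $\pi$ times the mean of $u$ over the great circles through $\theta$, a familiar operator in integral geometry (see \cite{Hel}). Our first lemma is the usual proof of \eqref{subrep} (compare \cite[Lemma 7.16]{GT}) carried out on the sphere.

\begin{lemma}\label{ftc}
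If $g\in C^1(\R^n)$ and $\theta\in\Sn$, then
$$\Big|g(\theta)-\fint_{\Sn}g\,d\sigma\Big|\leq A(|\nabla g|)(\theta).$$
\end{lemma}

\begin{proof}
If $\eta$ lies on $\gamma_\xi$, the fundamental theorem of calculus gives
$$|g(\theta)-g(\eta)|\leq\int_0^\pi|\nabla g(\gamma_\xi(t))|\,dt.$$
The right side depends only on $\xi$, and $\sigma$ is a product measure in $(t,\xi)$. Averaging in $\eta$ therefore produces \eqref{circles} with $u=|\nabla g|$.
\end{proof}

The second lemma is Young's inequality for the kernel $K$, with its textbook proof (compare \cite[Lemma 7.12]{GT}).

\begin{lemma}\label{young}
Suppose $n-1<p'<\infty$, $1\leq q\leq p'$, and $\frac1m=\frac1q-\frac1{p'}$. Then, for $u\geq0$,
$$\|Au\|_{L^m(\Sn)}\leq c_{n,p}\|u\|_{L^q(\Sn)}.$$
\end{lemma}

\begin{proof}
The condition $p'>n-1$ says that $(n-2)(p-1)<1$. Hence
$$\kappa^p:=\int_{\Sn}K(\theta,\eta)^p\,d\sigma(\eta)=\omega_{n-2}^{1-p}\int_0^\pi(\sin t)^{-(n-2)(p-1)}\,dt$$
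is finite and independent of $\theta$. If $q=p'$, H\"older's inequality finishes the proof. Otherwise, write $Ku=(K^pu^q)^{\frac1m}(K^p)^{\frac1{q'}}(u^q)^{\frac1{p'}}$. Since $\frac1m+\frac1{q'}+\frac1{p'}=1$, H\"older's inequality gives
$$Au(\theta)\leq\Big(\int_{\Sn}K(\theta,\eta)^pu(\eta)^q\,d\sigma(\eta)\Big)^{\frac1m}\kappa^{\frac p{q'}}\|u\|_{L^q}^{\frac q{p'}}.$$
Taking the $L^m$ norm in $\theta$ and using the symmetry of $K$, we get $\|Au\|_{L^m}\leq\kappa\|u\|_{L^q}$.
\end{proof}

The rest of this section is needed only for parts (ii) and (iii). Fix a power $b$ of $4$ such that $b^\al\geq4$. For $\tau\in\{0,\frac13\}^n$ let
$$\G_\tau=\{b^k([0,1)^n+z+\tau):k\in\Z,\ z\in\Z^n\}.$$
This is a subfamily of the standard dyadic grid
$$\D_\tau=\{2^k([0,1)^n+z+(-1)^k\tau):k\in\Z,\ z\in\Z^n\},$$
so any two of its cubes are nested or disjoint. An open interval of length $b^k/3$ cannot meet both $b^k\Z$ and $b^k(\Z+\frac13)$. Applied in each coordinate, this gives the well-known one-third trick:
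\begin{equation}\label{third}
B(x,b^k/6)\ \text{ lies in a cube of }\ \textstyle\bigcup_\tau\G_\tau\ \text{ with sidelength }b^k.
\end{equation}

For $Q\in\G_\tau$ and $j\geq0$, let $Q^{(j)}$ be the cube of $\G_\tau$ that contains $Q$ and has sidelength $b^j\ell(Q)$. Write $h_Q=\fint_Qh$. The next lemma takes the place of the sparse reduction in \cite{CM} and \cite[Lemma 2.4]{HMP}. Sparseness is checked by the usual packing argument, but no generations of stopping cubes are constructed.

\begin{lemma}\label{sparse}
Suppose $0\leq h\in L^1(\R^n)$ and $s\geq1$. The family
\begin{equation}\label{family}
\mathscr S_\tau=\{Q\in\G_\tau: h_Q>0\text{ and }h_Q\geq2^jh_{Q^{(j)}}\text{ for all }j\geq1\}
\end{equation}
is sparse, and
$$\sum_{P\in\G_\tau}\ell(P)^\al h_P^{1/s}\mathbf 1_P\leq2\sum_{Q\in\mathscr S_\tau}\ell(Q)^\al h_Q^{1/s}\mathbf 1_Q.$$
\end{lemma}

\begin{proof}
For $Q\in\mathscr S_\tau$, obtain $E_Q$ by removing from $Q$ all $P\in\mathscr S_\tau$ with $P\subsetneq Q$. The sets $E_Q$ are pairwise disjoint. The maximal removed cubes are disjoint and satisfy $h_P\geq2h_Q$, so their total measure is at most $(2h_Q)^{-1}\int_Qh=\frac12|Q|$. Hence $\mathscr S_\tau$ is sparse.

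Now let $P\in\G_\tau$ with $h_P>0$. Since $h\in L^1$ and $b^n>2$, the sequence $2^jh_{P^{(j)}}$ tends to zero, so it attains its maximum at some $j\geq0$. For this $j$, the cube $Q=P^{(j)}$ belongs to $\mathscr S_\tau$ and $h_P\leq2^jh_Q$. As $b^\al\geq4$, we get
$$\ell(P)^\al h_P^{1/s}\leq2^{-j}\ell(Q)^\al h_Q^{1/s}.$$
Among the cubes $P$ containing a given point, at most one leads to each pair $(Q,j)$. Summing over $Q$ and $j$ proves the inequality.
\end{proof}

\section{Pointwise bounds}\label{pointwise}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $g\in C^1(\R^n)$. Since $\Omega$ has mean zero, Lemma \ref{ftc} and the symmetry of $K$ give
$$\Big|\int_{\Sn}\Omega\,g\,d\sigma\Big|\leq\int_{\Sn}|\Omega|\,A(|\nabla g|)\,d\sigma=\int_{\Sn}\tO\,|\nabla g|\,d\sigma.$$
Apply this to $g(y)=f(x-\rho y)$ for each $\rho>0$. In polar coordinates,
\begin{align*}
\Big|\int_{|y|>\ep}\frac{\Omega(y')}{|y|^{n+1-\al}}f(x-y)\,dy\Big|
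&\leq\int_0^\infty\rho^{\al-2}\Big|\int_{\Sn}\Omega(\theta)f(x-\rho\theta)\,d\sigma(\theta)\Big|\,d\rho\\
&\leq\int_0^\infty\rho^{\al-1}\int_{\Sn}\tO(\theta)|\nabla f(x-\rho\theta)|\,d\sigma(\theta)\,d\rho.
\end{align*}
The last expression is the right side of \eqref{posbound}. It is finite, because $\al>0$, $\nabla f$ is bounded with compact support, and $\|\tO\|_{L^1}=\pi\|\Omega\|_{L^1}$. So the integral in $\rho$ converges absolutely, the limit as $\ep\to0^+$ exists, and \eqref{posbound} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first estimate $\tO$ in $L^{s'}(\Sn)$, where $\frac1{s'}=\frac1r-\frac1n$. We use the elementary continuous inclusions
$$L^{r,r^*}\subseteq L^{r,\infty},\qquad L^{r,\infty}\subseteq L^q\quad(q<r),\qquad L(\log L)^{\frac1{n'}}\subseteq L^1,$$
which hold on any finite measure space.

\medskip
{\bfseries Case 1:} $r=n$. Lemma \ref{young} with $q=p'=n-\frac12$ gives
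$$\|\tO\|_{L^\infty}\leq c\|\Omega\|_{L^q}\leq c\|\Omega\|_{L^{n,\infty}}.$$
Inserting this in \eqref{posbound} proves (i).

\medskip
{\bfseries Case 2:} $1<r<n$. Choose $q\in(1,r)$ so close to $r$ that
$$\frac1{p'}:=\frac1q-\frac1r+\frac1n<\frac1{n-1}.$$
Lemma \ref{young} gives $\|\tO\|_{L^{s'}}\leq c\|\Omega\|_{L^q}\leq c\|\Omega\|_{L^{r,\infty}}$.

\medskip
{\bfseries Case 3:} $r=1$. Lemma \ref{young} with $q=1$ and $p'=n$ gives $\|\tO\|_{L^{s'}}\leq c\|\Omega\|_{L^1}$.

\medskip
We finish Cases 2 and 3 together. Let $h=|\nabla f|^s$ and let $\mathscr S_\tau$ be the $2^n$ families \eqref{family}, which do not depend on $x$. For $k\in\Z$, let $P_k\supseteq B(x,b^k/6)$ be a cube given by \eqref{third}. By H\"older's inequality,
\begin{align*}
\int_{b^{k-1}\leq6|y|<b^k}\frac{\tO(y')}{|y|^{n-\al}}|\nabla f(x-y)|\,dy
&\leq c\,b^{k(\al-n)}\,b^{\frac{kn}{s'}}\|\tO\|_{L^{s'}(\Sn)}\Big(\int_{P_k}h\Big)^{\frac1s}\\
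&=c\,\|\tO\|_{L^{s'}(\Sn)}\,\ell(P_k)^\al h_{P_k}^{1/s}.
\end{align*}
The cubes $P_k$ are distinct and contain $x$. Summing in $k$ and using \eqref{posbound} and Lemma \ref{sparse}, we conclude that
$$|T_{\Omega,\al}f(x)|\leq c\|\tO\|_{L^{s'}(\Sn)}\sum_{\tau\in\{0,\frac13\}^n}I^{\mathscr S_\tau}_{\al,L^s}(|\nabla f|)(x).$$
This proves (ii) and (iii), with the norms $\|\Omega\|_{L^{r,\infty}}$ and $\|\Omega\|_{L^1}$ respectively.
\end{proof}

Every truncation was bounded in the proof of Theorem \ref{positive}. All of our results therefore hold for the maximal truncations as well, which were treated for $\al=1$ in \cite{HMP0,CMM,MP}. The constant in (i) depends only on $n$. In (ii) and (iii) it depends on $\al$ through $b$, and it grows faster as $\al\to0$ than the constant that the argument of \cite{HMP} would give.

\section{Sobolev estimates}\label{sobsec}

Here we use Young's convolution inequality for weak type spaces \cite[Sections 1.2 and 1.4]{Gra}. It states that if $1<a<\infty$, then $\|G*u\|_{L^{a,\infty}}\leq C\|G\|_{L^{a,\infty}}\|u\|_{L^1}$, and
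$$\|G*u\|_{L^q}\leq C\|G\|_{L^{a,\infty}}\|u\|_{L^p},\qquad 1<p,q<\infty,\quad 1+\frac1q=\frac1a+\frac1p.$$

\begin{proof}[Proof of Corollary \ref{sobolev}]
Let $a=\frac n{n-\al}$ and $G(y)=\tO(y')|y|^{\al-n}$. Since $\al<n'$, we have $a'=\frac n\al>n-1$, and Lemma \ref{young} gives $\|\tO\|_{L^a}\leq c\|\Omega\|_{L^1}$. In polar coordinates,
$$|\{y\in\R^n:G(y)>\lambda\}|=\frac1{n\lambda^a}\int_{\Sn}\tO^a\,d\sigma,\qquad\lambda>0.$$
Hence $\|G\|_{L^{a,\infty}(\R^n)}\leq c\|\Omega\|_{L^1(\Sn)}$. By Theorem \ref{positive}, $|T_{\Omega,\al}f|\leq G*|\nabla f|$, and both estimates follow.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CMM} D. Chamorro, A.-N. Marcoci, and L.-G. Marcoci, \emph{Sparse pointwise bounds for maximal truncations of rough singular integrals and Sobolev-type inequalities}, arXiv:2609.19185.

\bibitem{CM} D. Cruz-Uribe and K. Moen, \emph{One and two weight norm inequalities for Riesz potentials}, Illinois J. Math. \textbf{57} (2013), 295--323.

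\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{Hel} S. Helgason, \emph{Integral Geometry and Radon Transforms}, Springer, 2011.

\bibitem{HMP0} C. Hoang, K. Moen, and C. P\'erez, \emph{Pointwise estimates for rough operators with applications to Sobolev inequalities}, arXiv:2307.10417.

\bibitem{HMP} C. Hoang, K. Moen, and C. P\'erez, \emph{New pointwise bounds by Riesz potential type operators}, arXiv:2401.09611.

\bibitem{MP} K. Moen and C. P\'erez, \emph{Pointwise Riesz potential bounds for rough singular integrals}, arXiv:2610.31888.

\end{thebibliography}

\end{document}
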